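\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{|0\rangle}

\begin{document}

\title{The basic representation in complex rank via free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $t\in\C\setminus\Z$, and let $\Rep(GL_t)$ be the Deligne category, with tautological object $V$ and simple objects $X_{\lambda,\mu}$. In \cite{E}, Etingof carried several chapters of Lie theory over to this category. In particular, he defined the basic representations $\bV$ of $\widehat{\mathfrak{sl}}_t$ and $\widetilde{\bV}$ of $\widehat{\mathfrak{gl}}_t$ and gave their characters. For a partition $\lambda$, put $\lambda^2=\sum\lambda_i^2$ and $H_\lambda(q)=\prod(1-q^h)$, where $h$ runs over the hook lengths of $\lambda$.

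\begin{theorem}[\cite{E}, Proposition 6.3]\label{main}
Let $t\notin\Z$. If $|\lambda|=|\mu|$, then the Hilbert series of $\Hom(X_{\lambda,\mu},\bV)$ is
$$
C_{\lambda,\mu,\infty}(q)=\frac{q^{(\lambda^2+\mu^2)/2}}{H_\lambda(q)H_\mu(q)}\prod_{j\ge 2}(1-q^j)^{1-j},
$$
and that of $\Hom(X_{\lambda,\mu},\widetilde{\bV})$ is $C_{\lambda,\mu,\infty}(q)\prod_{j\ge1}(1-q^j)^{-1}$. If $|\lambda|\ne|\mu|$, then both spaces are zero.
\end{theorem}

The goal of this paper is to give a direct proof of this theorem. No result of \cite{E} is designated as the main one. We take this formula, which has the longest derivation there and is the starting point of \cite{P,Mo}. The other natural candidate, Kostant's theorem in complex rank, is treated in the last section.

The derivation in \cite{E} starts from the Frenkel--Kac character of the basic $\widehat{\mathfrak{sl}}_n$-module, expands it by the Weyl character and denominator formulas, and lets $n\to\infty$. One must then pass from the limit to the module in $\Rep(GL_t)$. This step is not written out in \cite{E}, and it is not formal, since the rank of the Shapovalov form could drop at special values of $t$. Pakharev \cite{P} justified it for transcendental $t$ while proving a stable Weyl--Kac formula, and Motorin \cite{Mo} extended that formula to other Kac--Moody algebras. We do not know of an earlier proof of Theorem \ref{main} for algebraic $t$.

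Our proof works at the given $t$ and has two steps. First, $\widetilde{\bV}$ is the charge zero part of an exterior algebra. To see that this part is simple, we split off a line, $V=V'\oplus\one$; then the fermions of $V'$ become matrix coefficients of the currents. Second, multiplicities in the exterior algebra are read off from a single orbit of diagrams. The Frenkel--Kac construction, the Weyl group sums, the limit and the interpolation all disappear. Besides the basic properties of $\Rep(GL_t)$, we quote only the Jacobi triple product identity and the hook formula for Schur functions.

The ingredients have classical sources. The fermionic construction is due to Frenkel \cite{F1} and Kac--Peterson \cite{KP}, and free fields in Deligne categories appear in \cite{Z}. Removing a Heisenberg factor from a current is the idea behind the $Z$-algebras of Lepowsky and Wilson \cite{LW}. The closest precedent for our first step is the work of Kac and Wakimoto \cite{KW} on level one modules over affine superalgebras, where irreducibility is also proved by singling out one pair of fermions. The second step is a form of Koike's decomposition of mixed tensors \cite{Ko}, and a complex rank version of the duality in \cite{F2,FKRW}.

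The paper is organized as follows.

In Section 2, we recall what we need about $\Rep(GL_t)$ and affine Lie algebras.

In Section 3, we construct the Fock space and prove that its charge components are simple.

In Section 4, we decompose the Fock space and deduce Theorem \ref{main}.

In Section 5, which the proof of Theorem \ref{main} does not use, we prove Kostant's theorem by a similar count of diagrams.

\section{Preliminaries}

\subsection{The category $\Rep(GL_t)$}

Put $[r,s]=V^{\otimes r}\otimes V^{*\otimes s}$. We use the following standard facts (\cite{De}, Section 10; \cite{CW}).

(a) The space $\Hom([r,s],[a,b])$ has a basis of diagrams, i.e., oriented matchings of the tensor factors. In a composition, a closed loop contributes a factor of $t$. A strand joining two factors of the source will be called a \emph{cap}.

(b) The category is semisimple. If $|\lambda|=r$ and $|\mu|=s$, then $X_{\lambda,\mu}$ is the unique simple summand of $S^\lambda V\otimes S^\mu V^*$ which occurs in no $[r-k,s-k]$ with $k>0$, and it has multiplicity one.

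(c) There is a symmetric tensor functor $\Res:\Rep(GL_t)\to\Rep(GL_{t-1})$ with $\Res V=V'\oplus\one$, where $V'$ is the tautological object of $\Rep(GL_{t-1})$.

The functor $\Res$ is exact by semisimplicity. It kills no nonzero object $X$, since $\one$ is a summand of $X\otimes X^*$.

We allow ind-objects throughout. Formulas containing ``elements'' $v,w\in V$, $f,g\in V^*$, $x,y\in V\otimes V^*$ are multilinear in these letters and stand for equalities of morphisms; the letters only name the tensor factors.

\begin{lemma}\label{dens}
Let $\Phi_k$ be pairwise non-isomorphic simple modules over an ordinary $\C$-algebra $A$, with $\End_A\Phi_k=\C$, and let $Y_k$ be ind-objects of $\Rep(GL_t)$. Then every $A$-stable subobject of $\bigoplus_k Y_k\otimes\Phi_k$ has the form $\bigoplus_k N_k\otimes\Phi_k$ with $N_k\subset Y_k$.
\end{lemma}

\begin{proof}
Apply $\Hom(X,-)$ for each simple $X$. This reduces the statement to the case when the $Y_k$ are vector spaces, where it is the usual description of submodules of a semisimple module.
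\end{proof}

\subsection{The basic representations}\label{basic}

Let $\g=\mathfrak{gl}_t=V\otimes V^*$, with the trace form $B$. A level one $\widehat\g$-module is an ind-object $M$ with morphisms $J_n:\g\otimes M\to M$, $n\in\Z$ (the actions of $\g z^n$), such that
\begin{equation}\label{aff}
[J_m(x),J_n(y)]=J_{m+n}([x,y])+m\delta_{m,-n}B(x,y).
\end{equation}
We give $J_{-n}$ degree $n$. The module $\widetilde{\bV}$ is the simple graded quotient of the level one module induced from the trivial $\g[z]$-module $\one$. The module $\bV$ is defined in the same way for $\g_0=\mathfrak{sl}_t$.

Recall that for $c\ne0$ the Heisenberg algebra $[h_m,h_n]=cm\delta_{m,-n}$ acts on $\mathcal F=\C[h_{-1},h_{-2},\dots]$, with $h_0$ acting by any prescribed scalar. This module is simple, has only scalar endomorphisms, and has Hilbert series
$$
P(q)=\prod_{j\ge1}(1-q^j)^{-1}.
$$
Since $t\ne 0$, we have $\g=\g_0\oplus\one$, and the currents of the second summand form a Heisenberg algebra with $c=t$ which commutes with $\widehat\g_0$. By Lemma \ref{dens}, the $\widehat\g$-module $\bV\otimes\mathcal F$ (with $h_0=0$) has no nonzero proper graded submodules. Hence
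\begin{equation}\label{glsl}
\widetilde{\bV}=\bV\otimes\mathcal F .
\end{equation}

\section{The Fock space}

\subsection{Fermions and currents}

This subsection repeats the classical construction, to make clear that it works in our category.

Let $U$ be the vector space with basis $u_a$, $a=\frac12,\frac32,\dots$, where $\deg u_a=a$. Set
$$
F=\wedge(V\otimes U\oplus V^*\otimes U).
$$
Giving $V$ charge $1$ and $V^*$ charge $-1$, we get the charge decomposition $F=\bigoplus_{m\in\Z}F_m$. We write $\vac$ for the summand $\wedge^0=\one$.

For $a>0$, let $\psi_{-a}(v)$ and $\psi^*_{-a}(f)$ be the multiplications by $v\otimes u_a$ and $f\otimes u_a$. Let $\psi_a(v)$ and $\psi_a^*(f)$, the \emph{annihilators}, be the odd derivations which contract $v$ with $V^*\otimes u_a$ and $f$ with $V\otimes u_a$. These operators anticommute, except that
$$
\psi_a(v)\psi_b^*(f)+\psi_b^*(f)\psi_a(v)=\delta_{a,-b}f(v).
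$$

\begin{lemma}\label{cliff}
(i) A subobject of $F$ killed by all the annihilators is contained in $\vac$.

(ii) The only subobjects of $F$ stable under all $\psi_a,\psi_a^*$ are $0$ and $F$.
\end{lemma}

\begin{proof}
Let $X\subset F$ be a nonzero subobject of finite length. Then $X\subset\wedge W$, where $W$ is a finite sum of the objects $V\otimes u_a$ and $V^*\otimes u_a$. Let $k$ be the largest integer such that $X$ projects nontrivially to $\wedge^kW$. Applying $k$ annihilators kills $\wedge^jW$ for $j<k$, and on $\wedge^kW$ it gives the nondegenerate pairing with $\wedge^kW^*$. So it gives a nonzero morphism $W^{*\otimes k}\otimes X\to\vac$. This proves (i). It also proves (ii), since $\vac$ generates $F$.
\end{proof}

Define the currents by
$$
J_n(v\otimes f)=\sum_{a+b=n}:\!\psi_a(v)\psi_b^*(f)\!:\,,
$$
where the summand is $\psi_a(v)\psi_b^*(f)$ for $b>0$ and $-\psi_b^*(f)\psi_a(v)$ for $b<0$. The sum is finite on every subobject of finite length. The currents preserve the charge, and $J_n\vac=0$ for $n\ge0$.

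\begin{lemma}\label{level}
The operators $J_n$ satisfy \eqref{aff}.
\end{lemma}

\begin{proof}
The anticommutation relations give
$$
[J_n(x),\psi_a(w)]=\psi_{a+n}(xw),\qquad [J_n(x),\psi^*_a(g)]=-\psi^*_{a+n}(gx).
$$
So $D=[J_m(x),J_n(y)]-J_{m+n}([x,y])$ commutes with all $\psi_a,\psi_a^*$. Thus $D$ is determined by $D\vac$, which lies in $\vac$ by Lemma \ref{cliff}(i). Comparing degrees, we get $D=0$ unless $m+n=0$. By skew-symmetry, it remains to take $m=-n\ge0$. Then, for $y=v\otimes f$,
$$
D\vac=J_m(x)\sum_{0<a<m}\psi_{-a}(v)\psi^*_{a-m}(f)\vac=m\,f(xv)\vac=mB(x,y)\vac. \qedhere
$$
\end{proof}

The same construction applies to the vector space $\C$ in place of $V$. We denote the resulting ordinary Fock space, fermions and currents by $\Phi=\bigoplus\Phi_m$, by $\phi_a,\phi_a^*$, and by $h_n$. The next lemma is the boson-fermion correspondence (\cite{Ka}, Chapter 14).

\begin{lemma}\label{bf}
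The $\Phi_m$ are pairwise non-isomorphic simple modules over the Heisenberg algebra spanned by the $h_n$, and have only scalar endomorphisms.
\end{lemma}

\begin{proof}
The Jacobi triple product identity
$$
\prod_{a=\frac12,\frac32,\dots}(1+yq^a)(1+y^{-1}q^a)=P(q)\sum_{m\in\Z}y^mq^{m^2/2}
$$
says that $\Phi_m$ has Hilbert series $q^{m^2/2}P(q)$. The lowest degree vector of $\Phi_m$ generates a copy of $\mathcal F$, which has the same Hilbert series and so is all of $\Phi_m$. Finally, $h_0$ acts on $\Phi_m$ by $m$.
\end{proof}

\subsection{Simplicity}

\begin{proposition}\label{simple}
For all $t\notin\Z$ and $m\in\Z$, the $\widehat\g$-module $F_m$ is simple. In particular, $F_0=\widetilde{\bV}$.
\end{proposition}

\begin{proof}
Write $\Res V=V'\oplus\C e$, and let $F'$ be the Fock space of $V'$, with fermions $\psi'_a,\psi'^*_a$. Then $\Res F=F'\otimes\Phi$, so
$$
\Res F_m=\bigoplus_k F'_k\otimes\Phi_{m-k}.
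$$
Among the currents acting on this object are
\begin{gather*}
J_n(e\otimes e^*)=1\otimes h_n,\\
J_n(v\otimes e^*)=\pm\sum_{a+b=n}\psi'_a(v)\otimes\phi_b^*,\qquad
J_n(e\otimes f)=\pm\sum_{a+b=n}\psi'^*_a(f)\otimes\phi_b,
\end{gather*}
where $v\in V'$, $f\in V'^*$, and the signs depend only on $k$.

Let $N\subset F_m$ be a submodule. Since $\Res N$ is stable under $1\otimes h_n$, Lemmas \ref{dens} and \ref{bf} give
$$
\Res N=\bigoplus_k N_k\otimes\Phi_{m-k},\qquad N_k\subset F'_k.
$$
Fix $k$. Choose a monomial $p\in\Phi_{m-k}$ and an index $b$ with $\phi^*_bp\ne0$; any sufficiently negative $b$ will do. The vectors $\phi_c^*p$ have different degrees for different $c$, so there is a linear function $\xi$ on $\Phi_{m-k-1}$ with $\xi(\phi_c^*p)=\delta_{bc}$. For any $a$, apply $J_{a+b}(v\otimes e^*)$ to $N_k\otimes p$, and then apply $1\otimes\xi$. The result lies in $N_{k+1}$, and the composite is $\pm\psi'_a(v)$. Thus $\psi'_a$ maps $N_k$ to $N_{k+1}$. In the same way, the currents $J_n(e\otimes f)$ show that $\psi'^*_a$ maps $N_k$ to $N_{k-1}$.

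By Lemma \ref{cliff}(ii), $\bigoplus N_k$ is $0$ or $F'$. So $\Res$ kills $N$ or $F_m/N$, and therefore $N=0$ or $N=F_m$.

The last assertion follows because $\g[z]$ kills $\vac\subset F_0$.
\end{proof}

\section{The character}

\subsection{Multiplicities in the Fock space}

Let $\lambda'$ denote the transpose of $\lambda$.

\begin{proposition}\label{mult}
The object $X_{\lambda,\mu}$ occurs in $F_m$ only for $m=|\lambda|-|\mu|$, and as graded spaces
$$
\Hom(X_{\lambda,\mu},F)\cong S^{\lambda'}U\otimes S^{\mu'}U\otimes S(U\otimes U).
$$
\end{proposition}

\begin{proof}
Let $r=|\lambda|$, $s=|\mu|$, and let $K\subset[r,s]$ be the common kernel of the $rs$ contractions $[r,s]\to[r-1,s-1]$. For $k>0$, every diagram $[r,s]\to[r-k,s-k]$ has a cap, and so kills $K$. Hence $K$ is the sum of the simple subobjects of $[r,s]$ which occur in no such $[r-k,s-k]$. By (b), $X_{\lambda,\mu}$ is the multiplicity space in $K$ of the irreducible $S_r\times S_s$-module labeled by $(\lambda,\mu)$.

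By semisimplicity, $\Hom(K,[a,b])$ is the quotient of $\Hom([r,s],[a,b])$ by the span of the morphisms that factor through a contraction. So it has a basis of diagrams without caps. Such diagrams exist only if $(a,b)=(r+k,s+k)$ with $k\ge0$. They then form one $S_a\times S_b$-orbit, that of ${\rm Id}_{[r,s]}\otimes{\rm coev}_V^{\otimes k}$, whose stabilizer is the diagonal subgroup $S_k$.

Now $\wedge^a(V\otimes U)\otimes\wedge^b(V^*\otimes U)$ is the object of $S_a\times S_b$-coinvariants of
$$
[a,b]\otimes U^{\otimes a}\otimes U^{\otimes b}\otimes({\rm sgn}\boxtimes{\rm sgn}).
$$
The two signs cancel on the diagonal $S_k$. Hence the space of morphisms from $K$ to this object is
$$
\bigl(U^{\otimes(r+k)}\otimes U^{\otimes(s+k)}\bigr)_{S_k}=U^{\otimes r}\otimes U^{\otimes s}\otimes S^k(U\otimes U).
$$
A permutation of the inputs of ${\rm Id}_{[r,s]}$ can be moved to its outputs, so $S_r\times S_s$ acts here by permuting the first two groups of factors, twisted by the signs. The sign twist transposes partitions. Taking the multiplicity space of $(\lambda,\mu)$ and summing over $k$ gives the result.
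\end{proof}

\subsection{Proof of Theorem \ref{main}}

Exactly $j$ basis vectors of $U\otimes U$ have degree $j$, so $S(U\otimes U)$ has Hilbert series $\prod_{j\ge1}(1-q^j)^{-j}$. The hook formula (\cite{M}, I.3, Example 2) states that
$$
s_{\lambda'}(1,q,q^2,\dots)=\frac{q^{\sum_i\binom{\lambda_i}{2}}}{H_\lambda(q)}.
$$
The Hilbert series of $S^{\lambda'}U$ is $q^{|\lambda|/2}$ times this, that is, $q^{\lambda^2/2}/H_\lambda(q)$. By Propositions \ref{simple} and \ref{mult}, the space $\Hom(X_{\lambda,\mu},\widetilde{\bV})$ is zero if $|\lambda|\ne|\mu|$, and otherwise has Hilbert series
$$
\frac{q^{\lambda^2/2}}{H_\lambda(q)}\cdot\frac{q^{\mu^2/2}}{H_\mu(q)}\cdot\prod_{j\ge1}(1-q^j)^{-j}.
$$
By \eqref{glsl}, dividing by $P(q)$ gives the series for $\bV$. \qed

\begin{remark}
The formula in \cite{E} is written without hooks. The two forms agree because, for $\lambda=(\lambda_1,\dots,\lambda_r)$,
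$$
\frac1{H_\lambda(q)}=\prod_{1\le i<j\le r}\frac{1-q^{\lambda_i-\lambda_j+j-i}}{1-q^{j-i}}\ \prod_{i=1}^r\prod_{j=0}^{\lambda_i-1}\frac{1}{1-q^{r+1+j-i}}
$$
(\cite{M}, I.1, Example 1).
\end{remark}

\begin{remark}
For $m>0$, the lowest component of $F_m$ is $\wedge^mV$, in degree $m/2$. So Propositions \ref{simple} and \ref{mult} also give the character of the simple level one $\widehat\g$-module with lowest component $\wedge^mV$, and likewise $\wedge^mV^*$, for all $t\notin\Z$.
\end{remark}

\section{Kostant's theorem}

In this section $G$ is $GL_t$, $O_t$ or $Sp_{2t}$, with $\dim V\notin\Z$, and $\g$ is $V\otimes V^*$, $\wedge^2V$ or $S^2V$, respectively. For $O_t$, the category is again semisimple, and morphisms between tensor powers of $V$ have a basis of unoriented matchings (\cite{De}, Section 9). We work in $\Rep(G)$, as do the proofs in \cite{E}; the transfer to symmetric pairs given there is not repeated.

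Let $I=(S\g)^\g=\Hom(\one,S\g)$, and let $I_+$ be its positive degree part. The harmonic part $H(\g)\subset S\g$ is the orthogonal complement of $I_+S\g$ under the form induced by the trace form.

The following proposition is the content of \cite{E}, Subsection 3.3, on freeness and harmonics. It is deduced there from the invariant theory of pairs of matrices and from Kostant's classical theorem \cite{Kos}. The proof below needs neither. The gain is modest, since paths and cycles are the familiar description of matrix covariants \cite{Pr}.

\begin{proposition}
(i) For any graded complement $E$ to $I_+S\g$ in $S\g$, the multiplication map $E\otimes I\to S\g$ is an isomorphism.

(ii) $H(\g)\cong E$ as graded objects. If $t$ is transcendental, one can take $E=H(\g)$.
\end{proposition}

\begin{proof}
The even parts of $\Rep(Sp_{2t})$ and $\Rep(O_{-2t})$ are equivalent as symmetric tensor categories, with $\g$ going to $\g$ (\cite{De}, 9.5). So we may assume that $G=GL_t$ or $O_t$. Let $Y=[r,r]$ or $V^{\otimes r}$, respectively, and $M=\Hom(Y,S\g)$. Every simple subobject of $S\g$ is a summand of such a $Y$.

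(i) For $GL_t$, $S^d\g$ is the object of coinvariants of $\Gamma=S_d$ in $[d,d]$; put $\epsilon=1$. For $O_t$, it is the object of coinvariants of $\Gamma=S_d\ltimes(\Z/2)^d$ in $V^{\otimes 2d}$, twisted by the character $\epsilon$ which is $1$ on $S_d$ and $-1$ on each flip. So the degree $d$ part of $M$ has a basis, defined up to signs, indexed by the $\Gamma$-orbits of diagrams whose stabilizers lie in $\ker\epsilon$.

In a diagram, join the two points of each of the $d$ factors $\g$ by a marked edge. The diagram falls into cycles and paths with ends on $Y$; the length of either is its number of marked edges. An orbit amounts to the endpoints and lengths of the paths, together with an independently chosen multiset of cycle lengths.

The stabilizer is generated by rotations of cycles, permutations of cycles of equal length and, for $O_t$, reflections of cycles. The character $\epsilon$ is trivial on the first two kinds. A reflection of a cycle of length $k$ flips $k$ edges, so it has $\epsilon=(-1)^k$. Thus all orbits contribute for $GL_t$, and those with only even cycles contribute for $O_t$.

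Taking $Y=\one$, we see that $I$ is the polynomial algebra on the allowed cycles. Multiplication by a cycle adds it to the diagram, so $M$ is a free $I$-module on the diagrams without cycles. Since $\Hom(Y,E)$ is a graded complement to $I_+M$, it also generates $M$ freely. This proves (i).

(ii) We have $H(\g)\cong E^*$, with duals taken degree by degree. Also $E^*\otimes I\cong S\g\cong E\otimes I$, since $S^d\g$ is self-dual. Cancelling the Hilbert series of $I$ in each multiplicity, we get $E^*\cong E$.

It remains to show that $H(\g)\cap I_+S\g=0$ for transcendental $t$. Identify $Y$ with $Y^*$ in the standard way. It suffices to show that the resulting form on $M$ is nondegenerate on $I_+M$ in each degree $d$. This subspace has a basis of signed orbit sums of the diagrams containing a cycle. For $GL_t$, reverse all strands in the second argument of the form, which permutes this basis. Then two diagrams with $n$ strands pair, up to a common nonzero constant, to $t^\ell$, where $\ell$ is the number of loops in their union. We have $\ell\le n$, with equality exactly when the diagrams coincide. So the Gram matrix has entries in $\mathbb Q[t]$ of degree at most $n$, and its coefficient of $t^n$ is an invertible diagonal matrix. Its determinant is therefore a nonzero polynomial over $\mathbb Q$, and cannot vanish at a transcendental $t$.
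\end{proof}

\end{document}
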